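# A One-Sided Bound on Non-universal Shifts of Efimov Atom-Dimer Resonances in a Three-Component Mixture of ⁶Li

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derived a bound on how far short-range physics can displace an Efimov resonance. We allowed arbitrary lossless modifications of the three-component zero-range equations above a momentum $x_0$, subject to a monotonicity condition on their field dependence. We found that the three-body parameter $\kappa$ can rise at any rate as the inverse scattering lengths increase, but can fall only at a limited rate, which we obtained in closed form to leading order in $1/x_0$. When the three inverse scattering lengths vary together, the bound is $d\ln\kappa/d(1/a)\ge-0.48/x_0$, and the constant is optimal. The atom-dimer resonance of ⁶Li at 685 G lies on the restricted side. We estimate that its shift is about three times the largest one allowed at the van der Waals scale.

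---

Efimov's theory [1,2] relates all low-energy resonances of three atoms to their scattering lengths and one three-body parameter. Measured resonances depart from these relations. At first order in the range, the departures involve a term proportional to $1/a$ in the three-body parameter [3–5]. Its logarithmic part is universal, but its constant part has been left free and fitted to data. To our knowledge, it has not been determined which values of this constant are possible.

The three lowest hyperfine states of ⁶Li provide a well-known example. From the three-atom resonance at 895 G [6], universal theory predicts that a trimer meets the threshold of a $|1\rangle$ atom and a $|23\rangle$ dimer at $672\pm2$ G [7]. Nakajima *et al.* [8] and Lompe *et al.* [9] found this resonance at 685 G. Three models with energy-dependent scattering lengths [8] and a two-channel separable model [10] all leave it near 672 G. The three-body parameter was therefore given a fitted energy dependence [8,10,11], whose origin remains unexplained [12]. These calculations test individual models, and leave open whether some other two- or three-body force would succeed.

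In this Letter, we replace such tests by an inequality that holds for an infinite class of models. The class includes two-body corrections, three-body forces and closed-channel states of arbitrary strength. The inequality is a three-body counterpart of Wigner's bound on the effective range [13], and rests on the positivity of the contact [14]. We find its optimal constant by solving an extremal problem of Szegő type [15]. A related Wiener–Hopf factorization was used in Ref. [16] to solve the particular case of a sharp cutoff at unitarity.

We set $\hbar=m=1$, write the energy as $E=-K^2$, and put $\alpha_j=1/a_j$ for the pairs $j=12,23,31$. Let $x$ be $\sqrt3/2$ times the momentum of the third atom, and $X=\sqrt{x^2+K^2}$. The Skorniakov–Ter-Martirosian equations [7,17] read $M_0F=0$, where

$$
(M_0F)_j=(X-\alpha_j)F_j-\sum_{k\ne j}ZF_k,\qquad
Z(x,y)=\frac{2}{\sqrt3\,\pi}\ln\frac{x^2+y^2+xy+\frac34K^2}{x^2+y^2-xy+\frac34K^2}. \tag{1}
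$$

The scalar product is $\langle F|F\rangle=\sum_j\int_0^\infty F_j^2\,dx$. At $K=\alpha_j=0$, $M_0$ maps $x^{z-1}$ to $L(z)x^z$. Here $L=L_s$ along $\mathbf e=(1,1,1)/\sqrt3$ and $L=L_m$ in the two orthogonal directions, with

$$
L_s=1-2t,\qquad L_m=1+t,\qquad t(z)=\frac{4}{\sqrt3}\frac{\sin(\pi z/6)}{z\cos(\pi z/2)}. \tag{2}
$$

The function $L_s(is)$ vanishes at $s_0=1.00624$, with slope $L'=1.3528$.

We use the standard property of the universal theory [2,18] that, below the lowest threshold, Eq. (1) has one square-integrable solution $U$ up to normalization. At large $x$,

$$
xU\to \sin[s_0\ln(2x/\kappa)]\,\mathbf e. \tag{3}
$$

This defines a continuous function $\kappa(K,\alpha_j)$. Universal trimers lie on the surfaces of constant $\kappa$. Evaluated along any other trimer level, $\kappa$ is the apparent three-body parameter that a universal fit would return.

Consider two neighboring solutions whose tails differ in phase by $d\theta=-s_0\,d\ln\kappa$. In Green's identity for $M_0$, the tails leave a boundary term of magnitude $\frac12L'\,|d\theta|$. This gives the adiabatic relation

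$$
s_0\,d\ln\kappa=\frac{2}{L'}\,\langle U|\,N\,dK^2-d\alpha\,|U\rangle, \tag{4}
$$

where $d\alpha$ is diagonal in $j$ and $N=\partial M_0/\partial K^2$ is the positive operator giving the three-body norm. It consists of $1/2X$ and a positive exchange kernel whose integral over $y$ is at most $2/3X$, so that $N\le7/6X$. As a check, at unitarity $\|U\|^2=(\pi/4K)(1-\operatorname{sech}\pi s_0)$, and Eq. (4) returns the known slope $dK/d\alpha=1.056$ [2].

We now add short-range physics. We consider the equations

$$
(M_0+\Sigma)\Psi=0,\qquad \Psi=(F,\chi), \tag{5}
$$

where $\chi$ collects the amplitudes of any additional states. The operator $\Sigma(K^2,B)$ is real, symmetric, and annihilates functions supported at $x<x_0$. It need not be weak, local or symmetric in the three pairs.

A dot denotes $-\partial/\partial B$, and $\Sigma'=\partial\Sigma/\partial K^2$. We take all $\dot\alpha_j>0$, as in ⁶Li, and write $A=\operatorname{diag}(\dot\alpha_j)$. The slope of the universal level is $v=\langle U|A|U\rangle/n_u$, where $n_u=\langle U|N|U\rangle$. We assume that the trimer has positive norm $n=\langle F|N|F\rangle+\langle\Psi|\Sigma'|\Psi\rangle$, and that for some fixed number $c$

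$$
\Sigma'\ge-c\,\Pi/x,\qquad \dot\Sigma+v\Sigma'\le c\,v\,\Pi/x, \tag{6}
$$

where $\Pi$ projects on $F$ at $x>x_0$. In essence, the short-range part must not become more repulsive as the field is lowered along the level.

Condition (6) holds for any sum of the following:

- a field-independent high-energy term $f(k)$ of bounded slope in $1/a(ik)$;
- a fixed cutoff or a fixed three-body kernel;
- any number of closed-channel states, with fixed couplings, whose magnetic moment relative to the free atoms exceeds $v$.

In ⁶Li, $v$ is about 20 kHz/G or less, while a spin-flipped state has 2.8 MHz/G. Condition (6) is nevertheless a real restriction. It excludes a strong energy dependence that has no accompanying field dependence. It also excludes the Gaussian damping of the $1/a$ term used in Ref. [8], whose models were solved there directly.

Our result is the following. Let $Q=\max(K,|\alpha_j|)$ and $\varepsilon=Q/x_0\ll1$, and let $A_a$ and $A_h$ be the arithmetic and harmonic means of the three rates $\dot\alpha_j$. Along any trimer level of Eqs. (5) and (6),

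$$
-\frac{d\ln\kappa}{dB}\ \ge\ -\frac{A_a}{x_0}\left[C_0+C_1\left(\frac{A_a}{A_h}-1\right)\right]\left[1+O(\varepsilon\ln\varepsilon)\right], \tag{7}
$$

with $C_0=0.48$ and $C_1=3.8$, given in closed form below. The error depends on $c$ and on the ratios among the $\dot\alpha_j$ and among $K,\alpha_j$, but not otherwise on $\Sigma$. The constant $C_0$ is optimal, and there is no corresponding upper bound.

To derive Eq. (7), we start from an exact identity. The Hellmann–Feynman theorem for Eq. (5) gives

$$
-\frac{dK^2}{dB}=\frac{\langle F|A|F\rangle-\langle\Psi|\dot\Sigma|\Psi\rangle}{n}.
$$

Inserting this in Eq. (4), we obtain

$$
-s_0\frac{d\ln\kappa}{dB}=\frac{2}{L'}\frac{n_u}{n}\Big[\langle F|\Omega|F\rangle-\langle\Psi|\dot\Sigma+v\Sigma'|\Psi\rangle\Big],\qquad \Omega=A-vN. \tag{8}
$$

By the definition of $v$, $\langle U|\Omega|U\rangle=0$. The question is thus how much contact the short-range physics can remove from $U$.

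Because $\Sigma\Psi$ vanishes below $x_0$, the amplitude obeys $M_0F=h$ with a source $h$ supported at $x>x_0$. We use nothing else about $h$. Let $D$ be the solution of this equation at $K=\alpha_j=0$ that has no Efimov tail at small $x$. It is constructed explicitly below, and satisfies $|D|\lesssim\|D\|\,x/x_0^{3/2}$ for $x<x_0$.

Restoring $K$ and $\alpha_j$ changes $M_0$ by relative amounts of order $Q/x$. Hence $D$ acquires a correction $D_1$ of norm $O(\varepsilon\|D\|)$, with $|D_1|\lesssim Q\|D\|/x_0^{3/2}$ for $x<x_0$. The remainder $F-D-D_1$ solves the homogeneous equation, so it is a multiple of $U$. If this multiple is zero, the bracket in Eq. (8) is non-negative and Eq. (7) holds. Otherwise we normalize so that $F=U+D+D_1$.

Put $\xi=\ln(x/x_0)$, $g=xD$, $u=\sin(s_0\xi+\theta)$ with $\theta=s_0\ln(2x_0/\kappa)$, and $(f,g)=\int e^{-\xi}f\cdot g\,d\xi$. We have $|U|\lesssim1/(x+Q)$ and $xU=u\,\mathbf e+O(Q/x)$. Dimensional analysis gives $v=O(QA_a)$. With Eq. (6) and $N\le 7/6X$, the bracket in Eq. (8) is then at least

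$$
\frac{J[g]}{x_0}-O(\varepsilon|\ln\varepsilon|)\,\frac{A_a}{x_0}\,[1+(g,g)],\qquad J[g]=2(uA\mathbf e,g)+(g,Ag). \tag{9}
$$

The error collects the terms containing $D_1$, $v$, or the correction to $u$. The largest of them involve $(Q/x_0)\int_Q^{x_0}dx/x$. Near an atom-dimer threshold, $U$ and $D_1$ develop the dimer pole. There $v\to2\alpha_j\dot\alpha_j$ for the threshold pair, so $\Omega$ vanishes on the pole and the estimate remains uniform.

The error in Eq. (9) is a small fraction of a constant plus the positive quadratic term of $J$. It therefore changes the minimum only by a relative amount $O(\varepsilon\ln\varepsilon)$, however large the source is. Moreover, the bracket can be negative only if $(g,g)=O(1)$, and in that case $n\ge n_u[1-O(\varepsilon)]$. It remains to minimize $J$.

We treat the sectors $\sigma=s,m$ separately at first. Let $G(z)=\int e^{-z\xi}g\,d\xi$, and let $H$ be the same transform of $h$. Then

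$$
G=H/L_\sigma\qquad\text{on } \operatorname{Re}z=\tfrac12 .
$$

This equation defines $D$. By the Paley–Wiener theorem [15], sources supported at $\xi>0$ correspond exactly to functions $H$ in the Hardy space of the half-plane $\operatorname{Re}z>\frac12$.

In this half-plane, $L_\sigma$ has poles at $z=1,3,5,\dots$. Its zeros are the real hyperangular exponents [19], including the spurious roots 4 and 2:

$$
\begin{aligned}
z_n^{s}&=4,\ 4.465,\ 6.818,\ 9.325,\ 10.845,\dots\\
z_n^{m}&=2,\ 2.166,\ 5.127,\ 7.114,\ 8.832,\ 11.063,\dots
\end{aligned}
$$

Shifting the inversion contour to the right gives $g=O(e^{2\xi})$ at negative $\xi$, which is the estimate on $D$ used above.

On the line $\operatorname{Re}z=\frac12$, $|L_\sigma|$ is bounded above and away from zero. There is therefore an outer function $W_\sigma$, analytic and bounded together with its inverse in the half-plane, with $|W_\sigma|=|L_\sigma|$ on the line [15]. We write

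$$
G=\Theta_\sigma Y,\qquad \Theta_\sigma=W_\sigma/L_\sigma,\qquad Y=H/W_\sigma .
$$

Then $Y$ is the transform of an arbitrary real function $q$ supported at $\xi>0$, and $|\Theta_\sigma|=1$ on the line. Parseval's identity, and evaluation of $G$ at $w=1-is_0$, give

$$
(g,g)=\int_0^\infty e^{-\xi}q^2\,d\xi,\qquad
(u,g)=|\Theta_\sigma(w)|\int_0^\infty e^{-\xi}q\,\sin(s_0\xi+\theta+\delta_\sigma)\,d\xi, \tag{10}
$$

where $\delta_\sigma=\arg\Theta_\sigma(w)$. Thus $(u,g)=(\phi_\sigma,g)$ for every admissible $g$, where $\phi_\sigma$ is itself admissible and

$$
(\phi_\sigma,\phi_\sigma)=\rho_\sigma\int_0^\infty e^{-\xi}\sin^2(s_0\xi+\theta+\delta_\sigma)\,d\xi\ \le\ \frac{\rho_\sigma}{2}\left(1+\frac1{\sqrt{1+4s_0^2}}\right). \tag{11}
$$

Here $\rho_\sigma=|\Theta_\sigma(w)|^2$, and equality is reached for one value of $\theta$ modulo $\pi$.

The function $L_\sigma$ tends to 1 on large semicircles passing between its poles. The Poisson–Jensen formula then expresses $\Theta_\sigma$ as a ratio of Blaschke factors $(z-z_n)/(z+z_n-1)$, so that

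$$
\rho_\sigma=\lim_{R\to\infty}\frac{\prod_{2n-1<R}P(2n-1)}{\prod_{z_n^\sigma<R}P(z_n^\sigma)},\qquad P(z)=\frac{(z-1)^2+s_0^2}{z^2+s_0^2}, \tag{12}
$$

with $R$ running over even integers. Pairing each zero with a neighboring pole, and leaving $P(1)$ unpaired for $\sigma=s$, we find

$$
\begin{aligned}
\rho_s&=0.5031\times0.8506\times1.0524\times1.0083\times0.9917\times1.0028\cdots=0.452,\\
\rho_m&=1.2531\times1.2038\times0.9894\times0.9950\times1.0046\times0.9989\cdots=1.49 .
\end{aligned}
$$

The later factors are $1+O(n^{-3})$.

To combine the sectors, write $A\mathbf e=A_a\mathbf e+\mathbf d$ with $\mathbf d\perp\mathbf e$. The linear term of $J$ is $2(\phi,g)$, where

$$
\phi=A_a\phi_s\mathbf e+\phi_m\mathbf d=\phi_sA\mathbf e+(\phi_m-\phi_s)\mathbf d .
$$

Completing the square gives $J\ge-(\phi,A^{-1}\phi)$. Since $\mathbf d\cdot A^{-1}\mathbf d=A_a(A_a/A_h-1)$,

$$
J\ge-A_a\left[(\phi_s,\phi_s)+\left(\frac{A_a}{A_h}-1\right)(\phi_m-\phi_s,\phi_m-\phi_s)\right]. \tag{13}
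$$

Equations (8), (9), (11) and (13), with the triangle inequality, yield Eq. (7) with

$$
C_0=C\rho_s,\qquad C_1=C\left(\sqrt{\rho_s}+\sqrt{\rho_m}\right)^2,\qquad C=\frac{1+(1+4s_0^2)^{-1/2}}{s_0L'}=1.0615 . \tag{14}
$$

If the source is symmetric in the three pairs, $g$ is parallel to $\mathbf e$ and the $C_1$ term is absent.

We next show that $C_0$ cannot be lowered. For equal rates, Eq. (13) is an equality at $g=-\phi_s\mathbf e$. We choose $\theta$ to saturate Eq. (11), and approximate the corresponding source by a smooth one of compact support.

Evaluation of $H$ at $\pm is_0$ is an unbounded functional on the Hardy space. We may therefore prescribe $H(\pm is_0)$ at an arbitrarily small cost in norm. We do so in such a way that the residues of $H/L_s$ cancel $u$ at large $\xi$. Then $F=(u\,\mathbf e+g)/x$ decays rapidly at large $x$.

Now take $\Sigma=2x\Pi+R$, where $R$ is a symmetric operator of finite rank, acting at $x>x_0$, with $RF=-h-2x\Pi F$. The first term of $\Sigma$ prevents collapse, because $L_s(0)=-1.42$. This field-independent model has $F$ as its zero-energy solution at unitarity. By Eq. (8), its shallow trimers come arbitrarily close to equality in Eq. (7). The same construction with a large source makes $J$ arbitrarily large, so no upper bound exists.

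Identical bosons are the case of equal rates. Integrating Eq. (7) from unitarity shows that a resonance predicted at scattering length $a_u$ must satisfy $a\le a_u+0.48/x_0$ to leading order. This bounds the short-range contribution to the shift parameter of Refs. [4,5] on one side.

**TABLE I.** Scattering lengths of ⁶Li in Bohr radii $a_0$, and the ratio entering Eq. (7), evaluated from the analytic fits of Ref. [20].

| $B$ | $a_{12}$ | $a_{23}$ | $a_{31}$ | $A_a/A_h$ |
|---|---|---|---|---|
| 672 G | 1117 | 840 | 9700 | – |
| 685 G | 1336 | 1078 | 37000 | 1.27 |
| 750 G | 3480 | 3830 | −5340 | 1.23 |
| 895 G | −8540 | −5620 | −2870 | 1.23 |

We now turn to the ⁶Li data, and first find the change of $\kappa$ that they require. At the atom-dimer threshold $K=\alpha_{23}$, and scaling gives $\kappa=\alpha_{23}/\mathcal F(\lambda_{12},\lambda_{31})$ with $\lambda_j=\alpha_j/\alpha_{23}$. By Eq. (4), $\partial\ln\mathcal F/\partial\lambda_j$ is proportional to $\|U_j\|^2$, with a common positive factor.

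These two derivatives are ordered. Subtracting two rows of Eq. (1) gives

$$
\left[X+Z-\tfrac12(\alpha_j+\alpha_k)\right](U_j-U_k)=\tfrac12(\alpha_j-\alpha_k)(U_j+U_k). \tag{15}
$$

The kernel $Z$ is a positive sum of powers of $xy/S$, where $S=x^2+y^2+\frac34K^2$. Each $S^{-n}$ is a positive superposition of the separable kernels $e^{-\tau S}$, so $Z$ is a positive operator. Since $X\ge K\ge\alpha_j,\alpha_k$, the operator on the left is positive. Taking the scalar product with $U_j-U_k$ shows that the pair with the larger $\alpha$ has the larger contact.

Between 672 G and 685 G, $\lambda_{12}$ rises from 0.75 to 0.81 and $\lambda_{31}$ falls from 0.09 to 0.03 (see Table I). Their sum is constant within the accuracy of the fits, so $\mathcal F$ does not decrease. If the resonances at 895 G and 685 G belong to one level, then

$$
\ln\frac{\kappa(685\ \mathrm G)}{\kappa(895\ \mathrm G)}\le\ln\frac{840}{1078}=-0.25, \tag{16}
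$$

with an uncertainty of $0.04$ from the $\pm2$ G of Ref. [7]. This agrees with the fitted cutoffs of model B′ in Ref. [8], which give $\ln(0.185/0.244)=-0.28$.

Over the same level, the mean of the $\alpha_j$ increases by $7.8\times10^{-4}\,a_0^{-1}$, and $A_a/A_h\le1.27$. Integrating Eq. (7) gives

$$
\ln\frac{\kappa(685\ \mathrm G)}{\kappa(895\ \mathrm G)}\ \gtrsim\ -\frac{1.2\times10^{-3}}{x_0a_0}. \tag{17}
$$

If $1/x_0$ is the van der Waals length, $62.5\,a_0$, the right side is $-0.07$. The resonance then cannot lie above about 676 G, or 673 G for a symmetric source. To reach Eq. (16), the zero-range equations would have to be modified arbitrarily out to $1/x_0\approx210\,a_0$, or $670\,a_0$ for a symmetric source.

These numbers for ⁶Li are leading-order estimates, because Eq. (5) omits the effective range $r_e\approx88\,a_0$ below $x_0$. Including it changes the constants by a relative amount of order $r_ex_0$, which is not small at the van der Waals scale. It also adds to $\ln\kappa$ a term of order $r_e/a_{23}=0.08$. The logarithmic part of that term raises $\kappa$ [5], which worsens the disagreement. We have not calculated the non-logarithmic part. Our evidence that it is small is that the finite-range solutions of Refs. [8,10] leave the crossing near 672 G. The resonance at 602 G [8] does not satisfy $Q\ll x_0$, and we make no claim about it.

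With these qualifications, three explanations remain:

1. The two resonances belong to different levels, so that an additional trimer intervenes between 895 G and 685 G.
2. Condition (6) fails strongly, for example through a compact state near threshold with almost the magnetic moment of the free atoms.
3. Absorption, which a real $\Sigma$ excludes, is essential to the shift itself. This is plausible, since the loss parameter fitted at 685 G is as large as 0.3 [8].

In summary, we have bounded the short-range variation of the Efimov three-body parameter for three unequal scattering lengths. The bound is one-sided, is uniform in the strength of the short-range forces, and has an optimal constant given by Eqs. (12) and (14). It extends the conclusion of Ref. [8] from particular two-body models to a class containing arbitrary fixed three-body forces and closed-channel states. To leading order, no member of this class connects the two observed resonances by a single level. A search for a further trimer crossing between 685 G and 895 G, together with measurements of the trimer width in that interval, would help distinguish the remaining explanations.

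---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).
[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).
[3] C. Ji, D. R. Phillips, and L. Platter, Ann. Phys. **327**, 1803 (2012).
[4] A. Kievsky and M. Gattobigio, Phys. Rev. A **87**, 052719 (2013).
[5] C. Ji, E. Braaten, D. R. Phillips, and L. Platter, arXiv:1506.02334.
[6] J. R. Williams *et al.*, Phys. Rev. Lett. **103**, 130404 (2009).
[7] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, arXiv:0908.4046.
[8] S. Nakajima, M. Horikoshi, T. Mukaiyama, P. Naidon, and M. Ueda, Phys. Rev. Lett. **105**, 023201 (2010). Model labels and fitted values are those of the March 2010 preprint, arXiv:1003.1800.
[9] T. Lompe *et al.*, Phys. Rev. Lett. **105**, 103201 (2010).
[10] P. Naidon and M. Ueda, C. R. Physique **12**, 13 (2011).
[11] S. Nakajima *et al.*, arXiv:1010.1954.
[12] P. Naidon and S. Endo, arXiv:1610.09805.
[13] E. P. Wigner, Phys. Rev. **98**, 145 (1955); D. R. Phillips and T. D. Cohen, Phys. Lett. B **390**, 7 (1997); H.-W. Hammer and D. Lee, arXiv:1002.4603.
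[14] S. Tan, Ann. Phys. **323**, 2971 (2008); F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012).
[15] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, New York, 1970).
[16] L. Chen and P. Zhang, arXiv:2506.12531.
[17] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
[18] G. S. Danilov, Sov. Phys. JETP **13**, 349 (1961).
[19] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).
[20] M. Bartenstein *et al.*, Phys. Rev. Lett. **94**, 103201 (2005).
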